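\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\sur}{\operatorname{sur}}

\title{An Optimal Nemhauser--Trotter Theorem for Separating a Graph into Components of Bounded Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \textsc{$p$-Size Separator} problem, also called \textsc{Component Order Connectivity}, asks whether $k$ vertices can be deleted from a graph so that no component with more than $p$ vertices remains. Xiao extended the Nemhauser--Trotter theorem from the case $p=1$ to all $p$ and obtained a kernel of $9pk$ vertices. The best bound computable in polynomial time has since dropped to $3pk$, while the known algorithms reaching $2pk$ need time exponential in $p$ or in $k$. We determine the best constant in Xiao's theorem. First, we prove the theorem with $2p$ in place of $9p$, by an algorithm that is polynomial even when $p$ is part of the input. It solves one compact linear program and one minimum cut problem, and it also handles vertex weights and deletion costs. Second, we prove that for every fixed $p\ge1$ and $\varepsilon>0$, the constant cannot be lowered to $2p-\varepsilon$ unless $\mathrm{P}=\mathrm{NP}$.

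\medskip
\noindent\textbf{Keywords:} Kernelization; Nemhauser--Trotter Theorem; Crown Decompositions; Component Order Connectivity
\end{abstract}

\section{Introduction}

Breaking a graph into small pieces by deleting few vertices is a basic task in divide-and-conquer algorithms and in the study of network vulnerability. A vertex set is a \emph{$p$-size separator} if its deletion leaves only components of at most $p$ vertices. The \textsc{$p$-Size Separator} problem asks for such a set of size at most $k$. It is NP-hard already for $p=1$, where it is \textsc{Vertex Cover}, and it is W[1]-hard with parameter $k$ alone~\cite{ddh}. Its kernels are therefore measured in both $p$ and $k$.

Drange, Dregi and van 't Hof~\cite{ddh} gave a kernel of $O(pk(p+k))$ vertices. Xiao~\cite{xiao} reduced this to $9pk$, and Casel, Friedrich, Issac, Niklanovits and Zeif~\cite{bcd} to $3pk$. These algorithms are polynomial in the size of the graph and in $p$. Kumar and Lokshtanov~\cite{kl} reached $2pk$ vertices, but their running time is $2^{O(p)}n^{O(1)}$ on $n$-vertex graphs. Casel, Friedrich, Niklanovits, Simonov and Zeif~\cite{ccs} obtained $2pk$ in time exponential in the size of a maximum packing of connected $(p+1)$-vertex subgraphs. They achieved polynomial time for $p=1$ and for claw-free graphs, and left the general case open. See~\cite{lx} for a recent account of these bounds.

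The model for this line of work is the following theorem~\cite{nt}.

\begin{theorem}\label{thm:nt}
\textup{\textbf{[NT-Theorem]}}
Given a graph $G=(V,E)$, one can find in polynomial time disjoint sets $C,I\subseteq V$ with the following property. If $K$ is a minimum vertex cover of $G\setminus(C\cup I)$, then $K\cup C$ is a minimum vertex cover of $G$ and $|V\setminus(C\cup I)|\le 2|K|$.
\end{theorem}

The main theorem of~\cite{xiao} is the same statement for $p$-size separators, with the bound $9p|K|$. We improve it as follows.

\begin{theorem}\label{thm:main}
\textup{\textbf{[Upper bound]}}
Given a graph $G=(V,E)$ and an integer $p\ge1$, one can find in time $|V|^{O(1)}$, with an exponent independent of $p$, disjoint sets $C,I\subseteq V$ with the following property. If $K$ is a minimum $p$-size separator of $G\setminus(C\cup I)$, then $K\cup C$ is a minimum $p$-size separator of $G$ and
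\[|V\setminus(C\cup I)|\le 2p\,|K|.\]
\end{theorem}

This gives a kernel of $2pk$ vertices in polynomial time and answers the question left open in~\cite{ccs}. For $p=1$ it is the NT-Theorem. One might hope that the right generalization of the constant $2$ is $p+1$, the size of a smallest forbidden component. Our second result rules out this and every other constant below $2p$.

\begin{theorem}\label{thm:lower}
\textup{\textbf{[Lower bound]}}
Fix an integer $p\ge1$ and a real $\varepsilon>0$. Unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm finds, for every graph $G=(V,E)$, disjoint sets $C,I\subseteq V$ such that for some minimum $p$-size separator $K$ of $G\setminus(C\cup I)$, the set $K\cup C$ is a minimum $p$-size separator of $G$ and
\[|V\setminus(C\cup I)|\le(2p-\varepsilon)\,|K\cup C|.\]
\end{theorem}

For $p=1$, the optimality of the constant is also implied by factor-two inapproximability of \textsc{Vertex Cover}. This was proved under the Unique Games Conjecture in~\cite{kr} and announced under $\mathrm{P}\ne\mathrm{NP}$ in~\cite{oai}. For $p\ge2$ that reasoning does not apply, since a $(p+1)$-approximation is trivial. Our proof uses no inapproximability result.

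We prove Theorem~\ref{thm:main} in a weighted form. This gives a kernel of $2pk$ vertices for \textsc{Weighted Component Order Connectivity}, where the previous bound was $3\mu(k+\sqrt{\mu}\,p)$ with $\mu=\max\{k,p\}$~\cite{ccs}. Two further applications are in Appendix~\ref{sec:app}.

Our algorithm follows the plan of Kumar and Lokshtanov~\cite{kl}. They showed that a graph with too many vertices contains a crown with expansion $2p-1$, and that an optimal solution of a linear program exposes such a crown. Their program has one constraint for each connected set of $p+1$ vertices, which causes the exponential running time. We use instead the polynomial-size spreading-metric program of Lee~\cite{lee}, which builds on~\cite{enrs}, and we strengthen one of its constraints. The main new step is an inequality, Lemma~\ref{lem:key}, showing that this program still exposes the crown. To select the crown we maximize a surplus function, as is done for $p=1$ with critical independent sets~\cite{zhang,bt}. For the lower bound, we show that a smaller constant would let us discard one of a constant number of \textsc{Independent Set} instances without losing the best one. We then prune a search tree, in the manner known from membership comparable sets~\cite{ogihara,bks}.

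\section{Preliminaries}

Let $G=(V,E)$ be a simple graph with $n$ vertices and $m$ edges. For $X\subseteq V$, we write $G[X]$ for the induced subgraph, $G\setminus X$ for $G[V\setminus X]$, and $N(X)$ for the set of vertices outside $X$ with a neighbor in $X$. Components are identified with their vertex sets. For a function $f$ on $V$, let $f(X)=\sum_{v\in X}f(v)$. The independence number of $G$ is $\alpha(G)$.

In Sections~\ref{sec:crown} and~\ref{sec:alg}, each vertex $v$ has a \emph{weight} $w(v)$ and a \emph{cost} $c(v)$, both positive integers. A component is \emph{small} if its weight is at most $p$. A set $K$ is a \emph{$p$-size separator}, or simply a \emph{separator}, if all components of $G\setminus K$ are small. The least cost of a separator is denoted by $\gamma_p(G)$. The \emph{unweighted case} is $w\equiv c\equiv1$.

A vertex of weight greater than $p$ lies in every separator. We delete such vertices at the start and add them to $C$ at the end, so we assume that $w(v)\le p$ for all $v$. The \emph{demand} of a vertex is the positive integer
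\[d(v)=p\,c(v)+p-w(v).\]
In the unweighted case, $d(v)=2p-1$.

\section{Critical crown pairs and the crown inequality}\label{sec:crown}

We first describe the sets that the algorithm will compute. They are closely related to the weighted crown decompositions of~\cite{xiao} and the reducible pairs of~\cite{kl}.

\begin{definition}
\textbf{[Critical Crown Pair]}
A \emph{crown pair} of $G$ is a pair $(C,I)$ of disjoint, possibly empty, vertex sets such that $N(I)\subseteq C$ and all components of $G[I]$ are small. Its \emph{surplus} is $\sur(C,I)=w(I)-d(C)$. A crown pair is \emph{critical} if its surplus is maximum among all crown pairs of $G$.
\end{definition}

Given a crown pair, we write $J=V\setminus(C\cup I)$. No edge joins $I$ to $J$. For $A\subseteq C$, let $I_A$ be the union of the components of $G[I]$ that have a neighbor in $A$, and put
\[e(A)=w(I_A)-d(A).\]

\begin{lemma}\label{lem:critical}
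Let $(C,I)$ be a critical crown pair.
\begin{enumerate}
\item[(a)] For every $A\subseteq C$ we have $e(A)\ge0$. If $|C|$ is minimum among all critical crown pairs, then $e(A)>0$ for every nonempty $A\subseteq C$.
\item[(b)] Every separator $K$ of $G[J]$ satisfies $w(J)\le p\,(|K|+c(K))$.
\end{enumerate}
\end{lemma}

\begin{proof}
The pair $(C\setminus A,\,I\setminus I_A)$ is a crown pair of surplus $\sur(C,I)-e(A)$. This gives (a). The pair $(C\cup K,\,I\cup(J\setminus K))$ is a crown pair of surplus $\sur(C,I)+w(J\setminus K)-d(K)$. Hence $w(J)\le w(K)+d(K)=p\,(|K|+c(K))$.
\end{proof}

So a critical crown pair satisfies the size condition of Theorem~\ref{thm:main}. It remains to show that the pair is safe to remove and that it can be found. Both facts will come from the following linear program, with variables $x_v,z_{rv}\in[0,1]$ for $r,v\in V$:
\begin{align}
\text{minimize}\quad&\sum_{v\in V}c(v)x_v\notag\\
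\text{subject to}\quad&z_{rr}=1-x_r&&\text{for all }r\in V,\tag{L1}\\
&z_{rv}\ge z_{ru}-x_v&&\text{for all }r,u,v\in V\text{ with }uv\in E,\tag{L2}\\
&\sum_{v\in V}w(v)z_{rv}\le p\,(1-x_r)&&\text{for all }r\in V.\tag{L3}
\end{align}
The intended meaning of $x_v=1$ is that $v$ is deleted. The intended meaning of $z_{rv}=1$ is that $r$ and $v$ remain in one component. We call $x$ \emph{feasible} if $(x,z)$ satisfies the constraints for some $z$, and we write $x(X)=\sum_{v\in X}x_v$.

Apart from weights and notation, this is the program of~\cite{lee} with the right side of (L3) changed from $p$ to $p(1-x_r)$. The change is necessary for our purpose. Without it, for $p\ge2$, a star with $\ell\ge 2p$ leaves has a solution with value $1-(p-1)/\ell$ at the center and $0$ at the leaves, so not even this crown is exposed.

\begin{lemma}\label{lem:replace}
Let $x$ be feasible and let $(C,I)$ be a crown pair. Then the vector $x'$ that equals $1$ on $C$, $0$ on $I$ and $x$ on $J$ is feasible. Moreover, the characteristic vector of every separator is feasible.
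\end{lemma}

\begin{proof}
Let $(x,z)$ satisfy the constraints. Put $z'_{rv}=z_{rv}$ if $r,v\in J$. Put $z'_{rv}=1$ if $r$ and $v$ lie in one component of $G[I]$, and $z'_{rv}=0$ in all other cases. Then (L1) holds. Constraint (L3) reads $0\le0$ for $r\in C$, holds for $r\in I$ because the component of $r$ is small, and is inherited for $r\in J$.

Constraint (L2) is trivial if $v\in C$ or $z'_{ru}=0$. Otherwise $r$ and $u$ lie both in $J$ or both in one component of $G[I]$. As $v$ is a neighbor of $u$ outside $C$, it lies in the same set. In the first case (L2) is inherited, and in the second it reads $1\ge1$.

Finally, the all-ones vector is feasible with $z=0$. For a separator $S$, apply the first claim to this vector and the crown pair $(S,V\setminus S)$.
\end{proof}

\begin{lemma}\label{lem:key}
\textup{\textbf{[Crown Inequality]}}
Let $x$ be feasible and let $(C,I)$ be a crown pair. For $0\le\theta\le1$, put $A_\theta=\{h\in C:1-x_h>\theta\}$. Then
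\[\sum_{v\in C\cup I}c(v)x_v\ \ge\ c(C)+\frac1p\int_0^1e(A_\theta)\,\mathrm{d}\theta .\]
\end{lemma}

\begin{proof}
Let $(x,z)$ satisfy the constraints, and write $y_h=1-x_h$ for $h\in C$. Let $\mathcal R$ be the set of components of $G[I]$ that have a neighbor in $C$. Assign each $Q\in\mathcal R$ to a neighbor $h(Q)\in C$ with the largest value of $y$.

Let $h=h(Q)$ and $v\in Q$. There is a path from $h$ to $v$ whose vertices other than $h$ all lie in $Q$. Starting with (L1) and applying (L2) along this path, we obtain $z_{hv}\ge y_h-x(Q)$. Thus (L1) and (L3) give, for every $h\in C$,
\[\sum_{Q\in\mathcal R:\ h(Q)=h}w(Q)\bigl(y_h-x(Q)\bigr)\ \le\ \sum_{v\ne h}w(v)z_{hv}\ \le\ \bigl(p-w(h)\bigr)y_h .\]
Sum over $h$. Since $w(Q)\le p$ and all costs are at least $1$,
\begin{equation}\label{eq:sum}
\sum_{Q\in\mathcal R}w(Q)\,y_{h(Q)}\ \le\ \sum_{h\in C}\bigl(p-w(h)\bigr)y_h+p\sum_{v\in I}c(v)x_v .
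\end{equation}
By the choice of $h(Q)$, a component $Q\in\mathcal R$ has a neighbor in $A_\theta$ exactly when $\theta<y_{h(Q)}$. Also, $h\in A_\theta$ exactly when $\theta<y_h$. Therefore
\[\int_0^1e(A_\theta)\,\mathrm{d}\theta=\sum_{Q\in\mathcal R}w(Q)\,y_{h(Q)}-\sum_{h\in C}d(h)y_h .\]
By \eqref{eq:sum} and the definition of $d$, the right side is at most
\[p\sum_{v\in I}c(v)x_v-p\sum_{h\in C}c(h)y_h=p\Bigl(\sum_{v\in C\cup I}c(v)x_v-c(C)\Bigr).\qedhere\]
\end{proof}

\begin{lemma}\label{lem:safe}
Let $(C,I)$ be a critical crown pair. Then $K\cup C$ is a separator of $G$ for every separator $K$ of $G[J]$, and $\gamma_p(G)=\gamma_p(G[J])+c(C)$.
\end{lemma}

\begin{proof}
Each component of $G\setminus(K\cup C)$ is a component of $G[I]$ or of $G[J\setminus K]$, so it is small. This proves the first claim and the inequality $\gamma_p(G)\le\gamma_p(G[J])+c(C)$.

Conversely, let $S$ be a separator of $G$. Its characteristic vector is feasible by Lemma~\ref{lem:replace}. Lemmas~\ref{lem:key} and~\ref{lem:critical}(a) then give $c(S\cap(C\cup I))\ge c(C)$. Since $S\cap J$ is a separator of $G[J]$, we have $c(S)\ge\gamma_p(G[J])+c(C)$.
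\end{proof}

\section{The proof of Theorem~\ref{thm:main} and a $2pk$ kernel}\label{sec:alg}

\subsection{The persistence property}

We do not know that every vertex with $x_v=1$ in an optimal solution can be taken into a minimum separator. The following property is enough.

\begin{lemma}\label{lem:persist}
\textup{\textbf{[Persistence Property]}}
Let $(C,I)$ be a critical crown pair with $|C|$ minimum. Then every optimal solution $x$ of the linear program equals $1$ on $C$ and $0$ on $I$.
\end{lemma}

\begin{proof}
Comparing $x$ with the feasible vector $x'$ of Lemma~\ref{lem:replace} gives
\begin{equation}\label{eq:opt}
\sum_{v\in C\cup I}c(v)x_v\le c(C).
\end{equation}
Suppose that $x_h<1$ for some $h\in C$. Then $A_\theta$ is nonempty for all $\theta<1-x_h$. By Lemma~\ref{lem:critical}(a), $e(A_\theta)$ is positive for these $\theta$ and nonnegative for all others. Lemma~\ref{lem:key} now contradicts \eqref{eq:opt}. Hence $x=1$ on $C$, and then \eqref{eq:opt} forces $x=0$ on $I$.
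\end{proof}

\subsection{The main algorithm}

By Lemma~\ref{lem:persist}, we may restrict the search to pairs with $C\subseteq B$, where $B$ is the set of vertices of value $1$, and with $I$ a union of components of $G\setminus B$. The restricted search is a maximum closure problem, which reduces to a minimum cut~\cite{picard}. The algorithm is given in Figure~\ref{fig:alg}.

\begin{figure}[ht]
\rule{\linewidth}{0.4mm}

\textbf{Input}: A graph $G=(V,E)$ with weights and costs, and an integer $p\ge\max_v w(v)$.\\
\textbf{Output}: A critical crown pair $(C,I)$ of $G$.
\begin{enumerate}
\item Compute an optimal solution $(x,z)$ of the linear program.
\item Let $B=\{v:x_v=1\}$, and let $\mathcal Q$ be the set of small components of $G\setminus B$.
\item Build a network on $\mathcal Q\cup B$ together with a source and a sink. Add an arc of capacity $w(Q)$ from the source to each $Q\in\mathcal Q$, an arc of infinite capacity from $Q$ to each $h\in N(Q)$, and an arc of capacity $d(h)$ from each $h\in B$ to the sink.
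\item Compute a minimum cut. Let $C$ be the set of vertices of $B$ on the source side, and let $I$ be the union of the members of $\mathcal Q$ on the source side.
\item \textbf{Return} $(C,I)$.
\end{enumerate}
\rule{\linewidth}{0.4mm}
\caption{Algorithm ${\tt critical}(G,p)$}\label{fig:alg}
\end{figure}

\begin{lemma}\label{lem:alg}
Algorithm ${\tt critical}(G,p)$ returns a critical crown pair in time polynomial in the binary length of its input.
\end{lemma}

\begin{proof}
The linear program is feasible and has $O(n^2)$ variables and $O(n(n+m))$ constraints. Its coefficients are $0$, $\pm1$ or input numbers. So it can be solved exactly in polynomial time~\cite{schrijver}, and the other steps are also polynomial.

Let $W$ be the total weight of the members of $\mathcal Q$. The cuts of finite capacity correspond exactly to the crown pairs $(C,I)$ in which $C\subseteq B$ and $I$ is a union of members of $\mathcal Q$. The capacity of such a cut is
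\[W-w(I)+d(C)=W-\sur(C,I).\]
Thus the algorithm maximizes the surplus over these pairs.

Let $(C^*,I^*)$ be a critical crown pair with $|C^*|$ minimum. By Lemma~\ref{lem:persist}, $C^*\subseteq B$ and $I^*\cap B=\emptyset$. Each component of $G[I^*]$ is small, avoids $B$, and has all its neighbors in $B$. It is therefore a member of $\mathcal Q$. So $(C^*,I^*)$ is among the pairs considered, and the output is critical.
\end{proof}

Lemmas~\ref{lem:critical}(b), \ref{lem:safe} and~\ref{lem:alg} together give the following theorem. Its unweighted case is Theorem~\ref{thm:main}, since there we may assume $p\le n$.

\begin{theorem}\label{thm:weighted}
Given a graph $G$ with weights and costs and an integer $p\ge1$, one can compute in polynomial time a crown pair $(C,I)$ such that $\gamma_p(G)=\gamma_p(G[J])+c(C)$. For every separator $K$ of $G[J]$, the set $K\cup C$ is a separator of $G$ and
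\[w(J)\le p\,(|K|+c(K))\le2p\,c(K).\]
\end{theorem}

The instance $(G,k)$ is equivalent to $(G[J],k-c(C))$, and we may reject it if $w(J)>2p(k-c(C))$. The weighted problem of~\cite{ddh,ccs} is the case $c=w$.

\begin{corollary}
\textsc{$p$-Size Separator} and \textsc{Weighted Component Order Connectivity} admit kernels of at most $2pk$ vertices, computable in polynomial time when $p$ is part of the input.
\end{corollary}

\section{The proof of Theorem~\ref{thm:lower}}\label{sec:lower}

All graphs in this section are unweighted. Fix $p$ and $\varepsilon$, where we may assume $\varepsilon\le1$. Put
\[D=\lceil4p/\varepsilon\rceil\ge4\qquad\text{and}\qquad\Sigma=\{0,1\}^D .\]
For $\sigma,\tau\in\Sigma$, let $\delta(\sigma,\tau)$ be their Hamming distance, and let $\bar\sigma$ be the string that differs from $\sigma$ in every position.

Let $(H_\sigma)_{\sigma\in\Sigma}$ be a family of vertex-disjoint graphs. Call $\sigma$ \emph{dominant} if $\alpha(H_\sigma)>\alpha(H_{\sigma'})$ for all $\sigma'\ne\sigma$. We will use an algorithm as in Theorem~\ref{thm:lower} to find an index that is not dominant.

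\subsection{The construction}

Let $M=1+\sum_\sigma|V(H_\sigma)|$. We first build a graph $F$.
\begin{enumerate}
\item For each $\tau\in\Sigma$ and $1\le j\le M$, create a star $T(\tau,j)$ with center $b(\tau,j)$ and leaves $a(i,\tau,j)$ for $1\le i\le D$.
\item For $\beta\in\{0,1\}$, let $L(i,\beta)$ be the set of all $a(i,\tau,j)$ with $\tau_i=\beta$. For each $i$, add all edges between $L(i,0)$ and $L(i,1)$.
\item For each $\sigma\in\Sigma$, add the graph $H_\sigma$, and join each of its vertices to all vertices of $L(1,\sigma_1)\cup\dots\cup L(D,\sigma_D)$.
\end{enumerate}
Put $\alpha_0=M\sum_{\tau}\max\{1,\delta(\sigma,\tau)\}=M(D2^{D-1}+1)$, which does not depend on $\sigma$.

\begin{lemma}\label{lem:state}
We have $\alpha(F)=\alpha_0+\max_\sigma\alpha(H_\sigma)$. For every maximum independent set $U$ of $F$, there is an index $\sigma$ maximizing $\alpha(H_\sigma)$ such that
\begin{enumerate}
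\item[(a)] for every $i$, the set $U$ avoids $L(i,\sigma_i)$ and meets $L(i,1-\sigma_i)$;
\item[(b)] for all $\tau$ and $j$, the set $U$ contains exactly $\max\{1,\delta(\sigma,\tau)\}$ vertices of $T(\tau,j)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For any $\sigma$, take all sets $L(i,1-\sigma_i)$, all centers $b(\sigma,j)$, and a maximum independent set of $H_\sigma$. Together they form an independent set of size $\alpha_0+\alpha(H_\sigma)$. Hence $|U|\ge\alpha_0+\max_\sigma\alpha(H_\sigma)$.

For every $i$, the set $U$ avoids $L(i,0)$ or $L(i,1)$. Choose $\sigma$ so that $U$ avoids every $L(i,\sigma_i)$. Then $a(i,\tau,j)\in U$ is possible only if $\tau_i\ne\sigma_i$. So $U$ has at most $\max\{1,\delta(\sigma,\tau)\}$ vertices in $T(\tau,j)$, and at most $\alpha_0$ vertices in all stars together.

Suppose that $U$ also avoids some $L(i,1-\sigma_i)$. Then it has at most $D-1$ vertices in each of the $M$ stars $T(\bar\sigma,j)$. This gives $|U|\le\alpha_0-M+(M-1)<\alpha_0$, a contradiction. Thus (a) holds.

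If $\sigma'\ne\sigma$, then by (a) the set $U$ meets some $L(i,\sigma'_i)$, so it avoids $H_{\sigma'}$. Hence $|U|\le\alpha_0+\alpha(H_\sigma)$. Comparing with the lower bound on $|U|$, we see that $\sigma$ is a maximizer and that the bound for each star is attained.
\end{proof}

Call a vertex of $F$ \emph{heavy} if it is not one of the centers $b(\tau,j)$. The graph $G$ is obtained from $F$ by attaching $p-1$ new pendant vertices to every heavy vertex. For $v\in V(F)$, let $P(v)$ consist of $v$ and its pendant vertices. For $S\subseteq V(G)$, let
\[\pi(S)=\{v\in V(F):P(v)\cap S\ne\emptyset\}.\]

Every edge $uv$ of $F$ has a heavy end, so $P(u)\cup P(v)$ induces a connected graph with more than $p$ vertices. Hence $\pi(S)$ is a vertex cover of $F$ whenever $S$ is a separator of $G$. Conversely, every vertex cover of $F$ is a separator of $G$. It follows that if $S$ is a minimum separator of $G$, then $\pi(S)$ is a minimum vertex cover of $F$ and $|\pi(S)|=|S|$. Since $|V(F)|<M2^D(D+1)+M$, we also get
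\begin{equation}\label{eq:gamma}
\gamma_p(G)\le|V(F)|-\alpha_0\le M2^D\,(D/2+1).
\end{equation}

\subsection{Discarding an instance}

\begin{lemma}\label{lem:discard}
Given sets $C,I\subseteq V(G)$ with the properties in Theorem~\ref{thm:lower}, one can find in polynomial time an index in $\Sigma$ that is not dominant.
\end{lemma}

\begin{proof}
The choice of $D$ gives $(2p-\varepsilon)(D/2+1)<pD$. By \eqref{eq:gamma}, fewer than $pDM2^D$ vertices lie outside $C\cup I$. The sets $P(a(i,\tau,j))$ contain exactly $pDM2^D$ vertices in total, so at least one of them meets $C\cup I$.

Let $K$ be as in Theorem~\ref{thm:lower}, and put $S=K\cup C$, $X=\pi(S)$ and $U=V(F)\setminus X$. Then $U$ is a maximum independent set of $F$. If some index is dominant, it is the index given by Lemma~\ref{lem:state} for $U$. The sets $K,S,X,U$ serve only in the analysis: the output depends only on $C$ and $I$.

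\medskip
\textbf{Case 1.} \emph{$C$ contains some $b(\tau,j)$.} We output $\tau$. If $\tau$ were dominant, then by Lemma~\ref{lem:state} the set $U$ would contain one vertex of $T(\tau,j)$ and none of its leaves. So $b(\tau,j)\in U$, whereas $b(\tau,j)\in X$.

\medskip
\textbf{Case 2.} \emph{$C$ meets some $P(a(i,\tau,j))$.} We output $\bar\tau$. If $\bar\tau$ were dominant, then $U$ would contain $D$ vertices of $T(\tau,j)$, and these must be its leaves. But $a(i,\tau,j)\in X$.

\medskip
\textbf{Case 3.} \emph{Neither of the above holds.} Then $I$ meets $P(a)$ for some $a=a(i,\tau,j)$. We output the string $\sigma$ that differs from $\tau$ exactly in position $i$. Suppose that $\sigma$ is dominant, and write $b=b(\tau,j)$.

By Lemma~\ref{lem:state}, $U$ contains exactly one vertex of $T(\tau,j)$, and this vertex is $a$ or $b$. So $X$ contains exactly one of $a$ and $b$, as well as all neighbors of $b$ other than $a$. Next, $a$ belongs to $L(i,1-\sigma_i)$. Every neighbor of $a$ in $F$ other than $b$ is adjacent to this whole set, and this set meets $U$. So all these neighbors belong to $X$.

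Put $Y=X\setminus\{a,b\}$, so that $|Y|=|S|-1$. By the previous paragraph, $P(a)\cup\{b\}$ is a component of $G\setminus Y$. It has $p+1$ vertices, at least one of which is in $I$. All other components of $G\setminus Y$ have at most $p$ vertices. Therefore $Y\setminus(C\cup I)$ is a separator of $G\setminus(C\cup I)$.

We claim that $C\subseteq Y$. Let $u\in C$. Since Cases 1 and 2 do not apply, $u\in P(v)$ for a vertex $v$ of some $H_{\sigma'}$. Then $v\in X\setminus\{a,b\}=Y$. As $X$ is a minimum vertex cover, $v$ has a neighbor $v'\in U$. The vertex $v'$ is heavy, because no center is adjacent to $H_{\sigma'}$. The connected set $P(v')\cup\{v\}$ has $p+1$ vertices and $S$ avoids $P(v')$, so $v\in S$. Since $|\pi(S)|=|S|$, the set $S$ has only one vertex in $P(v)$. Hence $u=v\in Y$, as claimed.

Thus $G\setminus(C\cup I)$ has a separator of size at most $|Y|-|C|=|K|-1$. This contradicts the minimality of $K$.
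\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Suppose that the algorithm exists. Since $p$ and $D$ are constants, $G$ can be built in polynomial time. By Lemma~\ref{lem:discard}, given any $2^D$ graphs, we can discard one of them in polynomial time without changing the largest independence number among them. We use this to compute $\alpha(H)$ for an arbitrary graph $H$.

We maintain a list of induced subgraphs of $H$ whose largest independence number is $\alpha(H)$. Initially the list contains only $H$. For each vertex $v$ of $H$ in turn, we do the following.
\begin{enumerate}
\item Replace each listed graph $H'$ that contains $v$ by $H'\setminus\{v\}$ and $H'\setminus N_{H'}(v)$. Every independent set of $H'$ avoids $v$ or avoids its neighbors, so the invariant is kept.
\item While the list has at least $2^D$ members, choose $2^D$ of them and discard one as above.
\end{enumerate}
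The list never has more than $2^{D+1}$ members, so the procedure takes polynomial time. Once $v$ has been processed, it is absent or isolated in every listed graph. At the end all listed graphs are edgeless, and $\alpha(H)$ is the largest number of vertices in one of them. Hence $\mathrm{P}=\mathrm{NP}$.
\end{proof}

\section{Concluding remarks}

Theorems~\ref{thm:main} and~\ref{thm:lower} show that, unless $\mathrm{P}=\mathrm{NP}$, the best constant in a polynomial-time Nemhauser--Trotter theorem for $p$-size separators is exactly $2p$, for every $p\ge1$.

Two questions remain. First, Theorem~\ref{thm:lower} concerns reductions that put some vertices into an optimal solution and discard others. It does not exclude a kernel of $(2p-\varepsilon)k$ vertices that rebuilds the graph in some other way. For $p=1$ this is the well-known question of improving the leading constant in the $2k$-vertex kernel for \textsc{Vertex Cover}. Second, our algorithm calls a general linear programming solver, and we do not claim the $O(n^4m)$ running time of~\cite{xiao}. A combinatorial algorithm for finding a critical crown pair would be of interest.

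\appendix

\section{Kernels for two related problems}\label{sec:app}

\subsection{Vertex integrity}

In \textsc{Weighted Vertex Integrity}, we ask for a set $S$ such that $w(S)$ plus the largest weight of a component of $G\setminus S$ is at most $t$. Casel et al.~\cite{ccs} gave a kernel of $3t^2$ vertices for unit weights and one of $O(t^{2.5})$ vertices for general weights. We follow their approach of first finding a lower bound on the largest remaining component and then recording it by a clique.

\begin{corollary}
\textsc{Vertex Integrity} and \textsc{Weighted Vertex Integrity} admit kernels of at most $t^2$ vertices.
\end{corollary}

\begin{proof}
Assume $n>t^2$ and set $c=w$. The answer is yes exactly when $\gamma_q(G)+q\le t$ for some $q\in\{1,\dots,t\}$. Apply Theorem~\ref{thm:weighted} for each $p=1,\dots,t$, and fix the least $p$ whose output $(C,I)$ satisfies
\[w(J)\le2p\,(t-p-w(C)).\]
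Every $q$ with $\gamma_q(G)+q\le t$ passes this test. So we may reject if no such $p$ exists, and otherwise only the values $q\ge p$ matter. Note that $w(C)\le t-p$.

Put $d'(v)=p\,w(v)+t-w(v)>0$. Consider the pairs $(C',I')$ in which $C'\subseteq C$ and $I'$ is a union of components of $G[I]$ with $N(I')\subseteq C'$. By a minimum cut as in Figure~\ref{fig:alg}, find one that maximizes $w(I')-d'(C')$. Comparing it with $(C'\setminus A,\,I'\setminus I'_A)$ and with $(C,I)$ gives
\[w(I'_A)\ge d'(A)\quad\text{for all }A\subseteq C',\qquad\qquad w(I\setminus I')\le d'(C\setminus C').\]

Let $p\le q\le t$, let $S$ be a $q$-size separator of $G$, and put $A=C'\setminus S$. The components of $G[I'_A]$ that meet $S$ have total weight at most $p\,w(S\cap I')$. Each of the others stays connected to a vertex of $A$ in $G\setminus S$, so their total weight is at most $\sum_{h\in A}(t-w(h))$. Together with $w(I'_A)\ge d'(A)$, this gives $w(S\cap I')\ge w(A)$, and hence $w(S\cap(C'\cup I'))\ge w(C')$. As in Lemma~\ref{lem:safe}, it follows that $\gamma_q(G)=\gamma_q(G')+w(C')$, where $G'=G\setminus(C'\cup I')$.

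Output the disjoint union of $G'$ and a clique of $p$ unit-weight vertices, with parameter $t'=t-w(C')$. Deleting $j$ vertices of the clique costs $j$ and lowers the largest component weight by at most $j$, so some optimal solution avoids the clique. Thus the output is a yes-instance exactly when $\gamma_q(G')+q\le t'$ for some $q$ with $p\le q\le t$. It is therefore equivalent to the input. Since $w(v)+d'(v)\le(t+p)w(v)$ and $2p\le t+p$, its total weight is at most
\[2p\,(t-p-w(C))+(t+p)\,w(C)+p\le(t+p)(t-p)+p\le t^2.\qedhere\]
\end{proof}

\subsection{Components of exactly $p$ vertices}

In \textsc{$p$-Exact Component Order Connectivity}, every remaining component must have exactly $p$ vertices. Liu and Xiao~\cite{lx} gave a kernel of $(p+1)k+p-1$ vertices in time $n^{O(p)}$. They asked whether $O(pk)$ vertices can be reached in time that is also polynomial in $p$.

\begin{corollary}
\textsc{$p$-Exact Component Order Connectivity} admits a kernel of at most $2pk$ vertices, computable in polynomial time when $p$ is part of the input.
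\end{corollary}

\begin{proof}
In the unweighted case, call a crown pair \emph{exact} if every component of $G[I]$ has exactly $p$ vertices. Deleting whole components from $I$ preserves exactness. So the proofs of Lemmas~\ref{lem:critical}(a) and~\ref{lem:persist} apply to pairs of maximum surplus among the exact ones. By the proof of Lemma~\ref{lem:alg}, we find such a pair $(C,I)$ if we keep in $\mathcal Q$ only the components with exactly $p$ vertices. The proof of Lemma~\ref{lem:critical}(b) gives $|J|\le2p|K|$ for every solution $K$ of the exact problem on $G[J]$.

For all $A\subseteq C$ we have $|I_A|\ge(2p-1)|A|\ge p|A|$. By Hall's theorem, the vertices of $C$ can be matched to distinct adjacent components of $G[I]$. Liu and Xiao~\cite[Section~3]{lx} prove that for an exact crown pair with such a matching, the instances $(G,k)$ and $(G[J],k-|C|)$ are equivalent. We output the latter, or reject if $|J|>2p(k-|C|)$.
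\end{proof}

\end{document}
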